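\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\def\e{\varepsilon}
\def\s{\sigma}
\def\les{\lesssim}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\A{\mathcal{A}}
\def\K{\mathcal{K}}
\def\Rad{\mathcal{R}}
\def\what{\widehat}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Large solutions of the Boson Star Equation]{Radiation and asymptotic completeness for large solutions of the Boson Star Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the long time behavior of finite energy solutions of the boson star equation in three dimensions, for either sign of the interaction and without smallness or localization of the data. We show that every global solution has a radiation field, which is the limit of its phase-corrected profile averaged at the scale of a wave packet. Our main result concerns axially symmetric solutions that stay bounded in the energy space, as all solutions below the Chandrasekhar mass do. Any such solution is the sum of a modified free wave and a remainder whose mass concentrates on a set of velocities $x/t$ of Hausdorff dimension at most one. This is a form of asymptotic completeness in the presence of solitary waves.
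\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The Equation}
The boson star equation
\begin{align}\label{eq}
i\partial_t u-\Lambda u=\lambda\big(|x|^{-1}*|u|^2\big)u,\qquad \Lambda:=\sqrt{1-\Delta},\qquad (t,x)\in\R\times\R^3,
\end{align}
is the mean field model for relativistic bosons with Coulomb interaction \cite{LY,ES}. Here $\lambda\in\R$, and $\lambda<0$ is the gravitational case. The energy space is $H^{1/2}$, and the mass $M:=\|u(t)\|_{L^2}^2$ is conserved.

Pusateri \cite{P} proved that small, smooth and localized solutions of \eqref{eq} decay like $t^{-3/2}$, and scatter after a logarithmic correction of the phase. When $\lambda<0$ this is false for general data, because there are solitary waves of arbitrarily small mass. One expects a general solution to split into radiation, which scatters in the modified sense, and a gravitationally bound part. We prove such a splitting under axial symmetry: {\em every axially symmetric solution that is bounded in the energy space is the sum of a modified free wave and a part that escapes only along a set of rays whose velocities form a set of dimension at most one}. We also construct the radiation for all global solutions, with no symmetry.

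\subsection{Background and known results}
Lenzmann \cite{L} showed that \eqref{eq} is locally well-posed in $H^{1/2}$. He also showed that solutions are global and bounded in $H^{1/2}$ if $\lambda\ge0$, or if $\lambda<0$ and $M$ is below a critical value, the Chandrasekhar mass. Above this mass there is blow-up \cite{FL}. Below it there are ground states \cite{LY} and traveling solitary waves \cite{FJL}. Cho and Ozawa \cite{CO} showed that unmodified scattering fails, and velocity bounds are studied in \cite{B}.

More is known for the Hartree equation, in which $\Lambda$ is replaced by $-\Delta$. For small localized data we refer to \cite{HN,KP}, and to Pausader and Xie \cite{PX}, who reached the optimal weight up to the endpoint. For large data with finite variance, Hirata \cite{H} obtained weak convergence of a phase-corrected profile. Xie \cite{X} recently proved strong $L^2$ modified scattering for such data in the defocusing case. She also treated radial focusing solutions when a repulsive external charge dominates the attraction. These strong convergence results use localized data, in regimes where nothing remains bound.

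Decompositions of large solutions into a free wave and a weakly localized part go back to Tao \cite{T1,T2}. They were developed further by Liu and Soffer \cite{LS} and by Soffer and Wu \cite{SW}. Those works concern Schr\"odinger equations with short range interactions, and the free wave carries no phase correction. For \eqref{eq} the interaction is long range, and there is no Galilean or Lorentz invariance. Moreover, small mass does not imply dispersion, so bound structures may be infinitely many. We are not aware of an earlier asymptotic decomposition of large solutions of \eqref{eq} with $\lambda<0$.

\subsection{Main Results}
Let $\varphi$ be a smooth radial function on $\R^3$, with $0\le\varphi\le1$, equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge2$. Given a solution $u$ we set
\begin{align*}
V:=\lambda|x|^{-1}*|u|^2,\qquad V_{\le L}:=\lambda\big(|x|^{-1}\varphi(x/L)\big)*|u|^2,\qquad V_{>L}:=V-V_{\le L}.
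\end{align*}
Let $v(\xi):=\xi/\langle\xi\rangle$ be the group velocity and let $\s:=1/100$. For $t\ge1$ the phase correction and the modified free flow are
\begin{align}\label{B}
B(t,\xi):=\int_1^t V_{>s^{1-\s}}\big(s,sv(\xi)\big)\,ds,\qquad W(t):=e^{-it\Lambda-iB(t,D)}.
\end{align}

\begin{theorem}\label{theo1}
Let $u\in C([0,\infty);H^{1/2})$ solve \eqref{eq}. Then $W(t)^*u(t)$ converges weakly in $L^2$ to a limit $f_+$ as $t\to\infty$. Moreover, let $\kappa\in C_c^\infty(\{|\xi|<1\})$ be real and even with integral $1$, and let $\kappa_t(\xi):=t^{3/2}\kappa(t^{1/2}\xi)$. Then for all $R,t\ge1$
\begin{align}\label{rate}
\Big\|\kappa_t*\big[e^{iB(t,\xi)}e^{it\langle\xi\rangle}\what u(t,\xi)-\what{f_+}(\xi)\big]\Big\|_{L^1(|\xi|\le R)}\le C\,t^{-\s/2},
\end{align}
where $C$ depends only on $R$, $\kappa$, $\lambda$ and $M$.
\end{theorem}

This is the counterpart, for arbitrary solutions, of the asymptotic formula in \cite{P}. The averaging cannot be omitted: for a ground state $f_+=0$, while $|\what u|$ does not depend on time.

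Our main theorem describes what is left of the solution. Write $x_\perp=(x_1,x_2)$ and let $\A:=\{x_\perp=0\}$. We call $u$ {\em axially symmetric} if $|u(t)|$ is invariant under rotations about $\A$ for all $t$. This holds if $u(0)$ is invariant, or is a vortex of any winding number about $\A$. The {\em velocity distribution} of a function $w(t,x)$ is the measure
\begin{align*}
\nu_t[w]:=t^3|w(t,ty)|^2\,dy .
\end{align*}

\begin{theorem}\label{theo2}
There is an absolute constant $\alpha>0$ with the following property. Let $\lambda\in\R$, and let $u\in C([0,\infty);H^{1/2})$ be an axially symmetric solution of \eqref{eq} with $\sup_t\|u(t)\|_{H^{1/2}}<\infty$. Then
\begin{align}\label{dec}
u(t)=W(t)f_++u_{\rm ax}(t)+u_{\rm ring}(t),
\end{align}
where $f_+$ is as in Theorem \ref{theo1} and the following hold.
\begin{enumerate}
\item The norm $\|u_{\rm ax}(t)\|_{L^2}$ is constant, and $\|u_{\rm ax}(t)\|_{L^2(|x_\perp|\ge t^{1-\alpha})}\to0$ as $t\to\infty$.
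\item The measures $\nu_t[u_{\rm ring}]$ converge weakly to a measure $\mu$ carried by $\Sigma\setminus\A$. Here $\Sigma$ is a Borel set, invariant under rotations about $\A$, of Hausdorff dimension at most $1$.
\item $M=\|f_+\|_{L^2}^2+\|u_{\rm ax}\|_{L^2}^2+\mu(\R^3)$.
\end{enumerate}
\end{theorem}

By \cite{L}, the theorem applies to all axially symmetric data in $H^{1/2}$ if $\lambda\ge0$, and to all such data below the Chandrasekhar mass if $\lambda<0$. It allows any number of stars moving along the axis, and collisions between them. No spectral assumption is made.

\begin{cor}\label{cor}
Under the assumptions of Theorem \ref{theo2}, let $r(t):=u(t)-W(t)f_+$.
\begin{enumerate}
\item For $1\le p<2$ one has $t^{3/2}r(t,ty)\to0$ in $L^p_{\rm loc}(dy)$.
\item If $\liminf_{t\to\infty}t^{3/2}\|u(t)\|_{L^\infty}<\infty$, then $\|r(t)\|_{L^2}\to0$.
\item If $u$ is radial, then $\|r(t)\|_{L^2(|x|\ge2t^{1-\alpha})}\to0$.
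\end{enumerate}
\end{cor}

Thus, at the amplitude $t^{-3/2}$ of linear waves, the solution agrees with its radiation outside a set of velocities of vanishing measure.

Theorem \ref{theo2} falls short of soliton resolution in three respects. We do not resolve $u_{\rm ax}$ into solitary waves. We do not know whether expanding rings, that is $\mu\ne0$, actually occur. Without symmetry we prove only Theorem \ref{theo1}.

\subsection*{Notations}
We write $\|\cdot\|$ for the $L^2$ norm and for the operator norm on $L^2$. We set $D=-i\nabla$, $\what g(\xi)=\int e^{-ix\cdot\xi}g\,dx$, and
\begin{align*}
\eta:=\frac1{10},\qquad J(t):=x-tv(D)=e^{-it\Lambda}xe^{it\Lambda},\qquad [Y]_j:=\int|k|^j|\what Y(k)|\,dk .
\end{align*}
The mass of $u(t)$ in a set $S$ is denoted $\rho_t(S)$. Weak convergence of measures is tested against bounded continuous functions. Implicit constants may depend on $\lambda$ and $M$, and, under the assumptions of Theorem \ref{theo2}, on $\sup_t\|u(t)\|_{H^{1/2}}$.

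Let $S$ be bounded and $0<\delta\le1$. A {\em cutoff for $S$ at scale $\delta$} is a smooth function $0\le\theta\le1$ that equals $1$ on $S$, is supported within distance $\delta$ of $S$, and satisfies $|\partial^\beta\theta|\les\delta^{-|\beta|}$. Then $[\theta]_j\les\|\theta\|_{H^{j+2}}\les\delta^{-j-2}$, with a constant depending on the diameter of $S$.

\section{Main ideas}
We regard $u$ as a solution of the linear equation
\begin{align}\label{lin}
i\partial_t\psi=\Lambda\psi+V\psi ,
\end{align}
and split $u(0)$ orthogonally according to the behavior of the linear flow. We use nothing about the motion of the mass that generates $V$.

\subsection*{Radiation}
Conservation of mass gives $\|V_{\le L}\|\les L^{1/2}$. Against a wave of size $t^{-3/2}$, all scales $L\le t^{1-\s}$ of the potential are therefore integrable in time. The larger scales only produce a phase of Dollard type \cite{D}, which is \eqref{B}. Theorem \ref{theo1} follows by testing $u$ against modified free waves. The use of wave packet scales is in the spirit of \cite{IT}, and the truncation of the profile is related to the free channel operators of \cite{SW}.

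\subsection*{Propagation away from the axis}
Under axial symmetry, a ball of radius $L$ at distance $t$ from the axis contains mass $O(L/t)$. Each dyadic scale of $V$ then has size $O(1/t)$, which is borderline. The scales above $t^\eta$ exert an integrable force. The scales below $t^\eta$ live on a thin set, which waves leave by dispersion. So waves move ballistically away from the axis, in spite of the roughness of $V$.

We then follow the method of Enss \cite{E}, see also \cite{DG}. A wave that is far from the axis at a late time is either outgoing, or was far from the origin at time $0$. The second kind carries almost no mass.

\subsection*{Heavy tori}
An outgoing wave may still fail to scatter if it travels together with a ring of mass. On the time interval $[2^k,2^{k+1}]$ we divide velocity space into tori of cross section $2^{-k\s}$, and call a torus heavy if its average mass exceeds $k^{-10}$. There are $O(k^{10})$ heavy tori, and the light ones contribute a summable error. Hence scattering fails only at velocities that are close to heavy tori for infinitely many $k$. These velocities form the set $\Sigma$.

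\section{Strategy of the proof}
Kato's inequality $|x|^{-1}\les|D|$ gives $V\in C([0,\infty);L^\infty)$. So \eqref{lin} has a unitary propagator $U(t,s)$, and $u(t)=U(t,0)u(0)$. Since $[\Lambda,x]=-iv(D)$, one has $\|xU(t,0)h\|\le\|xh\|+Ct\|h\|$. By density,
\begin{align}\label{tight}
\limsup_{t\to\infty}\|U(t,0)h\|_{L^2(|x|\ge Rt)}\les R^{-1}\|h\|,\qquad h\in L^2 .
\end{align}

\begin{proposition}[Radiation]\label{proR}
For $h\in L^2$ the weak limit $\Rad h:=\lim_{t\to\infty}W(t)^*U(t,0)h$ exists. Let $T\ge1$, and let $\what g$ be smooth and supported in $\{|\xi|\le R\}$, with $|\partial^\beta\what g|\le T^{|\beta|/2}$ for $|\beta|\le4$. Then
\begin{align}\label{Rrate}
\big|\langle W(T)^*U(T,0)h-\Rad h,g\rangle\big|\les_R T^{-\s/2}\|h\| .
\end{align}
Moreover, for $f\in L^2$ and $\theta\in C_c^\infty(\R^3)$,
\begin{align}\label{free}
\|\theta(x/t)W(t)f-W(t)\theta(v(D))f\|\to0 .
\end{align}
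\end{proposition}

Theorem \ref{theo1} follows with $f_+=\Rad u(0)$. To obtain \eqref{rate}, apply \eqref{Rrate} to a fixed multiple of $\what g=\kappa_T*b$, and take the supremum over all $b$ with $|b|\le\mathbf 1_{|\xi|\le R}$.

By \eqref{free}, the measures $\nu_t[Wf]$ converge weakly to the image $\nu^f$ of $(2\pi)^{-3}|\what f|^2d\xi$ under $v$. This measure is absolutely continuous. Set
\begin{align*}
r_h(t):=U(t,0)h-W(t)\Rad h .
\end{align*}
Then $W(t)^*r_h(t)\rightharpoonup0$. Hence \eqref{free} and \eqref{tight} give
\begin{align}\label{split}
\nu_t[U(\cdot,0)h]-\nu_t[r_h]\to\nu^{\Rad h}\quad\text{weakly}.
\end{align}

From now on, except in section \ref{secR}, $u$ is as in Theorem \ref{theo2}.

\begin{defn}\label{defout}
A function $h\in L^2$ is {\em outgoing} if there are $\zeta,\chi\in C_c^\infty(\R^3\setminus\A)$ and $w\in C^1([T,\infty);L^2)$ with the following properties. The functions $\what w(t)$ are supported in a fixed compact set on which $\zeta\circ v=1$, and
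\begin{align}\label{out1}
\big\|\big(i\partial_t-\Lambda-\zeta(x/t)V_{>t^\eta}\big)w\big\|\les t^{-1-\eta},\qquad \|J(t)w\|\les t^{1-\eta}.
\end{align}
In addition, $\widetilde w:=\chi(x/t)w$ satisfies
\begin{align}\label{out2}
\|\widetilde w-w\|\to0,\qquad (i\partial_t-\Lambda-V)\widetilde w\in L^1_tL^2_x,\qquad U(0,t)\widetilde w(t)\to h\ \text{ in }L^2.
\end{align}
\end{defn}

Fix a smooth function $0\le\omega\le1$ on $\R$, equal to $0$ on $(-\infty,1/4]$ and to $1$ on $[1/2,\infty)$. For a unit vector $e\perp\A$, $R\ge1$ and $0<\e<1$, put
\begin{align*}
F_+(\xi):=\varphi(\xi/R)\,\omega(e\cdot v(\xi)/\e),\qquad F_-(\xi):=\varphi(\xi/R)-F_+(\xi).
\end{align*}

\begin{proposition}[Propagation away from the axis]\label{proP}
There are absolute constants $\alpha>0$ and $T_0$ such that the following holds. Let $T\ge T_0$, let $\e=T^{-\alpha}/2$, and let $g\in L^2$ be supported in $\{e\cdot x\ge\e T,\ |x|\le RT\}$. Then there are an outgoing function $h_+$, and a function $h_-$ supported in $\{|x|\ge\e T/10\}$ with $\|h_-\|\le\|g\|$, such that
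\begin{align*}
\|U(0,T)F_\pm(D)g-h_\pm\|\les_R T^{-\eta/4}\|g\| .
\end{align*}
\end{proposition}

\begin{proposition}[Scattering outside an exceptional set]\label{proS}
There is a Borel set $\Sigma$, invariant under rotations about $\A$ and of Hausdorff dimension at most $1$, such that the following holds for every outgoing $h$. For $\theta\in C_c^\infty(\R^3)$, the function $U(0,t)\theta(x/t)U(t,0)h$ converges in $L^2$ as $t\to\infty$. The measures $\nu_t[r_h]$ converge weakly to a measure carried by $\Sigma\setminus\A$.
\end{proposition}

These three propositions are proved in sections \ref{secR}, \ref{secP} and \ref{secS}.

\begin{proof}[Proof of Theorem \ref{theo2}]
Let $\mathcal H$ be the closed span of the outgoing functions. Write $u(0)=p+q$ with $p\in\mathcal H$ and $q\perp\mathcal H$, and set $u_{\rm ax}(t):=U(t,0)q$. We first note that
\begin{align}\label{ftight}
\lim_{R\to\infty}\limsup_{t\to\infty}\|(1-\varphi(D/R))U(t,0)h\|=0
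\end{align}
for $h=q$. Indeed \eqref{ftight} holds for outgoing $h$, hence for $h=p$. It holds for $h=u(0)$ by the $H^{1/2}$ bound.

Let $g$ be the restriction of $u_{\rm ax}(T)$ to $\{e\cdot x\ge\e T,\ |x|\le RT\}$, with $\e=T^{-\alpha}/2$. Then
\begin{align*}
\|g\|^2=\langle u_{\rm ax}(T),g\rangle=\sum_\pm\langle q,U(0,T)F_\pm(D)g\rangle+\langle(1-\varphi(D/R))u_{\rm ax}(T),g\rangle .
\end{align*}
We have $\langle q,h_+\rangle=0$. We also have $\langle q,h_-\rangle\to0$, because $\e T\to\infty$. By Proposition \ref{proP} the sum over $\pm$ therefore tends to $0$ as $T\to\infty$. The four half spaces with $e=\pm e_1,\pm e_2$ cover $\{|x_\perp|\ge T^{1-\alpha}\}$. Letting $R\to\infty$ and using \eqref{tight} and \eqref{ftight}, we obtain (1).

Since $\nu^f(\A)=0$, property (1) gives $\langle u_{\rm ax}(t),W(t)f\rangle\to0$ for every $f$. Thus $\Rad q=0$ and $f_+=\Rad p$, and \eqref{dec} holds with $u_{\rm ring}:=r_p$.

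By linearity and density, the $L^2$ convergence in Proposition \ref{proS} holds for all $h\in\mathcal H$. With \eqref{tight} and \eqref{split}, this shows that $\nu_t[r_h]$ has a weak limit $\mu_h$ for every $h\in\mathcal H$. For continuous bounded $\theta$, the map $h\mapsto\|\theta\|_{L^2(\mu_h)}$ is a seminorm. By approximation the same is true of $h\mapsto\mu_h(S)^{1/2}$ for any Borel set $S$, and this seminorm is at most $\|h\|$. If $S$ is the complement of $\Sigma\setminus\A$, it vanishes on outgoing functions, and hence on $\mathcal H$. This proves (2) with $\mu=\mu_p$. Finally, (3) follows from $M=\|p\|^2+\|q\|^2$ and \eqref{split}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The family $\nu_t[r]$ is tight. By Theorem \ref{theo2}, each of its limit points is carried by the null set $\A\cup\Sigma$. So every sequence of times has a subsequence along which all but an arbitrarily small part of the mass of $\nu_t[r]$ lies in a set of arbitrarily small measure. H\"older's inequality gives (1).

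Under the assumption of (2), some limit point of $\nu_t[u]$ is absolutely continuous. By \eqref{split}, the corresponding limit point of $\nu_t[r]$ is both absolutely continuous and singular, so it is zero. Since $\|r(t)\|^2\to M-\|f_+\|^2$, this proves (2).

If $u$ is radial, so is $r$. A limit point of $\nu_t[r]$ is then invariant under all rotations and carried by a set of dimension $1$, so it is supported at the origin. It follows that $\mu$ is carried by $\A$, whence $\mu=0$. Thus $r(t)$ concentrates in $\{|x_\perp|\le t^{1-\alpha}\}$. By symmetry it also concentrates in the same cylinder about the $x_1$ axis. This gives (3).
\end{proof}

\section{Proof of Proposition \ref{proR}}\label{secR}
The Laplacian of $|x|^{-1}(1-\varphi(x))$ belongs to $C_c^\infty$. So the Fourier transform of this function is $|k|^{-2}$ times a Schwartz function. By scaling and conservation of mass,
\begin{align}\label{Vgen}
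\|V_{\le L}\|\les L^{1/2},\qquad \|\nabla^jV_{>L}\|_{L^\infty}\les[V_{>L}]_j\les L^{-1-j},\qquad j\ge0 .
\end{align}
Inserting this in \eqref{B} gives $|\partial_\xi^\beta B(t,\xi)|\les t^{(|\beta|+1)\s}$.

Let $g$ be as in the statement, let $t\ge T$, and put $\ell:=t^{1-\s}$. The derivatives of $e^{-iB}\what g$ of order $|\beta|\le4$ are $O(t^{|\beta|/2})$. By Lemma \ref{lemlin}(i) and Plancherel's theorem,
\begin{align*}
\|W(t)g\|_{L^\infty}\les t^{-3/2},\qquad \|J(t)W(t)g\|\les t^{1/2}.
\end{align*}
We have
\begin{align*}
-(i\partial_t-\Lambda-V)W(t)g=V_{\le\ell}W(t)g+\big[V_{>\ell}(t,x)-V_{>\ell}(t,tv(D))\big]W(t)g .
\end{align*}
By \eqref{Vgen} and \eqref{c1}, the $L^2$ norm of the right-hand side is at most a constant times
\begin{align*}
\ell^{1/2}t^{-3/2}+\ell^{-2}t^{1/2}+t\ell^{-3}\les t^{-1-\s/2}.
\end{align*}
Hence $\langle U(t,0)h,W(t)g\rangle$ converges as $t\to\infty$, and its variation on $[T,\infty)$ is $O(T^{-\s/2}\|h\|)$. Multiples of such functions $g$ are dense in $L^2$. This proves the existence of $\Rad h$ and \eqref{Rrate}. Finally, \eqref{free} follows from \eqref{c1} when $\what f\in C_c^\infty$, and by density in general.

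\section{Proof of Proposition \ref{proP}}\label{secP}

\subsection{The potential away from the axis}
Let $\varpi(x):=(|x_\perp|,x_3)$, and let
\begin{align*}
\Theta(x,s):=\{x':|\varpi(x')-\varpi(x)|\le s\}
\end{align*}
be the solid torus of cross section $s$ through $x$.

\begin{lem}\label{lemV}
Let $0<\e<1$, $R\ge1$, and $1\le L\le L'\le\e\tau/100$. Let $\mathcal D:=\{|x_\perp|\ge\e\tau/20,\ |x|\le(R+2)\tau\}$. Then for all $t$ and all $x\in\mathcal D$,
\begin{align}
\label{V1}
&|V_{>L}|+|V_{\le L}|\les\frac{\log\tau}{\tau},\qquad |\nabla V_{>L}|\les\frac1{\tau L},
\\ \label{V2}
&|V_{>L}-V_{>L'}|\les\frac{\log\tau}{\tau}\,\rho_t\big(\Theta(x,2L')\big).
\end{align}
For any ball $Q$ of radius $s\ge1$,
\begin{align}\label{V3}
\int_{Q\cap\mathcal D}|V_{\le L}|\,dx\les\frac{L^3s}{\tau}.
\end{align}
All the constants are of the form $C_R\,\e^{-1}$.
\end{lem}

\begin{proof}
A ball of radius $s$ contains at most a fraction $Cs/a$ of a circle of radius at least $a$. By axial symmetry, the ball $B(x,s)$ with center $x\in\mathcal D$ therefore satisfies
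\begin{align}\label{ring}
\rho_t(B(x,s))\les\frac{s}{\e\tau}\,\rho_t(\Theta(x,s))\les\frac{s}{\e\tau}.
\end{align}
This is trivial when $s\ge\e\tau/40$. Decomposing the kernels dyadically, we get \eqref{V2} and the bounds for $V_{>L}$. We also get
\begin{align*}
|V_{\le L}(t,x)|\les\frac1{\e\tau}\sum_{j\ge0}\rho_t\big(\Theta(x,2^{1-j}L)\big).
\end{align*}
The embedding $H^{1/2}\subset L^3$ gives $\rho_t(\Theta(x,s))\les\min\{1,(\tau s^2)^{1/3}\}$. So the sum is $O(\log\tau)$, and \eqref{V1} follows.

The kernel of $V_{\le L}$ has $L^1$ norm $O(L^2)$. The mass within distance $2L$ of $Q\cap\mathcal D$ is $O((s+L)/(\e\tau))$, by the first sentence of the proof. This gives \eqref{V3}.
\end{proof}

\subsection{The comparison dynamics}
In the rest of this section we allow any $\e\in[T^{-1/2}/2,1/2]$, and take $\|g\|=1$. The implicit constants are of the form $C_R\,\e^{-C}$, where $C$ is absolute. We choose $\e$ at the end.

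We treat the two signs together. For the sign $+$ we consider $t\ge T$, and for the sign $-$ we consider $0\le t\le T$. Let $\tau:=\max\{t,T\}$ and $F:=F_\pm$, and set
\begin{align*}
X:=\{e\cdot y\ge\e,\ |y|\le R\},\qquad \K:=\{e\cdot y\ge\e/4,\ |y|\le R+1\}.
\end{align*}
We have $e\cdot v\ge\e/4$ on $\supp F_+$, and $e\cdot v\le\e/2$ on $\supp F_-$. In both cases it follows that
\begin{align}\label{class}
x+(t-T)v(\xi)\in\tau\K\qquad\text{for all } x\in TX,\ \xi\in\supp F .
\end{align}

Let $\K_j$ be the closed $j\e/20$ neighborhood of $\K$. Let $\chi$ and $\zeta$ be cutoffs for $\K_2$ and $\K_3$ respectively, at scale $\e/20$. Then $\tau\K_4\subset\mathcal D$. Also $\tau^\eta\le\e\tau/100$ if $T_0$ is large. Define
\begin{align*}
V^\flat(t,x):=\zeta(x/\tau)V_{>\tau^\eta}(t,x).
\end{align*}
Lemma \ref{lemV} gives
\begin{align}\label{flat}
\|V^\flat\|_{L^\infty}\les\tau^{-1}\log\tau,\qquad \|\nabla V^\flat\|_{L^\infty}\les\tau^{-1-\eta}.
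\end{align}
Let $U^\flat$ be the propagator of $\Lambda+V^\flat$, and put $\psi(t):=U^\flat(t,T)g$.

\subsection{Localization}
Since $J(t-T)$ commutes with $i\partial_t-\Lambda$, we have on the domain of $|x|$
\begin{align}\label{Heis}
\begin{split}
&U^\flat(T,t)J(t-T)U^\flat(t,T)=x+E(t),\\
&E(t):=-\int_T^t(s-T)\,U^\flat(T,s)\,i[V^\flat(s),v(D)]\,U^\flat(s,T)\,ds .
\end{split}
\end{align}
By \eqref{flat} and \eqref{c3}, $\|E(t)\|\les\tau^{1-\eta}$. Consequently $\|e^{ik\cdot(x+E)}-e^{ik\cdot x}\|\les|k|\tau^{1-\eta}$ for all $k\in\R^3$.

Let $\theta$ be a cutoff for $(T/\tau)X$ at scale $\e/20$, so that $\theta(x/\tau)g=g$. Writing $\theta$ as a Fourier integral and using \eqref{Heis}, we get
\begin{align*}
\big\|\psi(t)-e^{-i(t-T)\Lambda}\theta(x/\tau)e^{i(t-T)\Lambda}\psi(t)\big\|=\big\|\big[\theta(x/\tau)-\theta((x+E)/\tau)\big]g\big\|\les\tau^{-\eta}.
\end{align*}
Suppose that $x\notin\tau\K_2$ and $x'/\tau\in\supp\theta$. By \eqref{class}, the point $x-x'$ is at distance at least $\e\tau/20$ from $(t-T)v(\supp F)$. Lemma \ref{lemlin}(ii) and Schur's test then give
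\begin{align*}
\big\|\mathbf 1_{x\notin\tau\K_2}F(D)e^{-i(t-T)\Lambda}\theta(x/\tau)\big\|\les\tau^{-2}.
\end{align*}
The same holds with $vF$ in place of $F$. We conclude that
\begin{align}\label{loc}
\|F(D)\psi(t)\|_{L^2(x\notin\tau\K_2)}+\|v(D)F(D)\psi(t)\|_{L^2(x\notin\tau\K_2)}\les\tau^{-\eta}.
\end{align}

\subsection{The small scales of the potential}
Let $I$ be $[0,T]$ or one of the intervals $[2^jT,2^{j+1}T]$, $j\ge0$. On $I$ the value of $\tau$ is constant up to a factor $2$. Let $Y(t,x):=\chi(x/\tau)|V_{\le\tau^\eta}(t,x)|$. We claim that
\begin{align}\label{rough}
\int_I\|Y(t)F(D)\psi(t)\|\,dt\les\tau^{-\eta}(\log\tau)^{3/2}.
\end{align}

We first prove a smoothing estimate for the free flow, by a $TT^*$ argument. By Lemma \ref{lemlin}, the convolution kernel $k_s$ of $e^{-is\Lambda}F(D)^2$ satisfies
\begin{align*}
|k_s(z)|\les\langle s\rangle^{-3/2}\big(1+|z|/\langle s\rangle\big)^{-2}.
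\end{align*}
Apply \eqref{V3} to balls of radius $2^j\langle s\rangle$ and sum over $j\ge0$. For $t\in I$ this gives
\begin{align*}
\sup_x\int|k_s(x-x')|\,Y(t,x')\,dx'\les\tau^{3\eta-1}\langle s\rangle^{-1/2}.
\end{align*}
By the Cauchy--Schwarz inequality, for $t,t'\in I$,
\begin{align*}
\big\|Y(t)^{1/2}e^{-i(t-t')\Lambda}F(D)^2Y(t')^{1/2}\big\|\les\tau^{3\eta-1}\langle t-t'\rangle^{-1/2}.
\end{align*}
The integral of the right-hand side over $t'\in I$ is $O(\tau^{3\eta-1/2})=O(\tau^{-2\eta})$. Therefore
\begin{align*}
\big\|Y^{1/2}F(D)e^{-it\Lambda}h\big\|_{L^2(I\times\R^3)}\les\tau^{-\eta}\|h\| .
\end{align*}

By \eqref{flat}, $\int_I\|V^\flat\psi\|\,dt\les\log\tau$. Duhamel's formula and Minkowski's inequality then yield
\begin{align*}
\|Y^{1/2}F(D)\psi\|_{L^2(I\times\R^3)}\les\tau^{-\eta}\log\tau .
\end{align*}
By \eqref{V1} we also have $\int_I\|Y\|_{L^\infty}dt\les\log\tau$. The claim \eqref{rough} follows from the Cauchy--Schwarz inequality.

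\subsection{Conclusion}
Let $\chi_\tau:=\chi(x/\tau)$, $w:=F(D)\psi$ and $\widetilde w:=\chi_\tau w$. On the support of $\chi_\tau$ we have $V-V^\flat=V_{\le\tau^\eta}$. Hence
\begin{align*}
(i\partial_t-\Lambda-V)\widetilde w=i(\partial_t\chi_\tau)w-[\Lambda,\chi_\tau]w+\chi_\tau[F(D),V^\flat]\psi-\chi_\tau V_{\le\tau^\eta}w .
\end{align*}
The derivatives of $\chi_\tau$ vanish on $\tau\K_2$. So the first two terms are $O(\tau^{-1-\eta})$ in $L^2$, by \eqref{c2} and \eqref{loc}. The third is $O(\tau^{-1-\eta})$ by \eqref{c3} and \eqref{flat}. The last is controlled by \eqref{rough}. Summing over the intervals $I$, and using \eqref{loc} at $t=T$, we find an absolute constant $C_0\ge1$ such that
\begin{align}\label{err}
\|\widetilde w(T)-F(D)g\|+\int\|(i\partial_t-\Lambda-V)\widetilde w\|\,dt\le C_R\,\e^{-C_0}T^{-\eta/2}.
\end{align}
The integral is over $[T,\infty)$ or $[0,T]$, according to the sign.

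Choose $\alpha:=\eta/(4C_0)$ and $\e:=T^{-\alpha}/2$. Then the right-hand side of \eqref{err} is $O_R(T^{-\eta/4})$.

For the sign $-$, take $h_-:=\widetilde w(0)$. It is supported in $T\K_3\subset\{|x|\ge\e T/10\}$, and $\|h_-\|\le1$.

For the sign $+$, the limit $h_+:=\lim_{t\to\infty}U(0,t)\widetilde w(t)$ exists by \eqref{err}. In both cases \eqref{err} gives the required bound on $U(0,T)F_\pm(D)g-h_\pm$.

It remains to check that $h_+$ is outgoing. We have $v(\supp F_+)\subset\K$, where $\zeta=1$. The first bound in \eqref{out1} is the estimate for $[F(D),V^\flat]\psi$. The second follows from \eqref{Heis}, because $J(t)=J(t-T)-Tv(D)$, the commutator $[J(t),F(D)]$ is bounded, and $g$ has compact support. Finally, \eqref{out2} follows from \eqref{loc} and \eqref{err}.

\section{Proof of Proposition \ref{proS}}\label{secS}

\subsection{The exceptional set}
For $k\ge1$ let $I_k:=[2^k,2^{k+1}]$ and $\delta_k:=2^{-k\s}$. For $n\in\delta_k\Z^2$ and $c>0$ define
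\begin{align*}
\Theta_{k,n}(c):=\{y:|\varpi(y)-n|\le c\delta_k\},\qquad m_{k,n}(t):=\rho_t\big(t\,\Theta_{k,n}(3)\big).
\end{align*}
For fixed $k$, the sets $\Theta_{k,n}(1)$ cover $\R^3$, and $\sum_nm_{k,n}(t)\les1$. We call $n$ {\em heavy} if
\begin{align*}
2^{-k}\int_{I_k}m_{k,n}(t)\,dt>k^{-10},
\end{align*}
and {\em light} otherwise. The set $\mathcal N_k$ of heavy $n$ has $O(k^{10})$ elements. With $\varrho_k:=2^{-k\s^3}$, set
\begin{align*}
G_j:=\bigcup_{k\ge j}\bigcup_{n\in\mathcal N_k}\Theta_{k,n}(3),\qquad
G_j^*:=\bigcup_{k\ge j}\bigcup_{n\in\mathcal N_k}\{|\varpi(y)-n|<\varrho_k\},\qquad
\Sigma:=\bigcap_{j\ge1}G^*_j .
\end{align*}
In a bounded region, a torus of cross section $\varrho_k$ is covered by $O(\varrho_k^{-1})$ balls of radius $\varrho_k$. Since $\sum_kk^{10}\varrho_k^s<\infty$ for every $s>0$, the set $\Sigma$ has Hausdorff dimension at most $1$.

For the rest of the section, $h$ is outgoing and $\zeta,\chi,w,\widetilde w$ are as in Definition \ref{defout}. Implicit constants may depend on them, and $t$ is large. Note that $\|w(t)\|\les1$.

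\subsection{Convergence of the profile}
We claim that for every $j$
\begin{align}\label{strong}
\big\|\mathbf 1_{G_j^c}(v(D))\big[W(t)^*w(t)-\Rad h\big]\big\|\to0\qquad\text{as }t\to\infty .
\end{align}
By \eqref{out2}, $W(t)^*w(t)\rightharpoonup\Rad h$. So it suffices to show that $\mathbf 1_{G_j^c}(v(D))\partial_t(W^*w)$ is integrable in $L^2$ for large $t$.

Let $\ell:=t^{1-\s}$, and write $\zeta(x/t)V_{>t^\eta}=Y_1+Y_2$ with $Y_1:=\zeta(x/t)V_{>\ell}$. Since $\zeta\circ v=1$ on the support of $\what w$, \eqref{B} and \eqref{out1} give
\begin{align*}
i\partial_t(W^*w)=W^*\Big(\big[Y_1(t,x)-Y_1(t,tv(D))\big]w+Y_2w\Big)+O_{L^2}(t^{-1-\eta}).
\end{align*}
By \eqref{Vgen}, $[Y_1]_i\les\ell^{-1-i}$ for $i=1,2$. Hence \eqref{c1} and \eqref{out1} bound the first term by
\begin{align*}
\ell^{-2}t^{1-\eta}+t\ell^{-3}\les t^{-1-\eta+2\s},
\end{align*}
which is integrable.

It remains to treat $Y_2w$. Let $t\in I_k$ with $k\ge j$, and note that $\ell\le t\delta_k$. By Lemma \ref{lemV},
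\begin{align}\label{Y2}
\|\nabla Y_2\|_{L^\infty}\les t^{-1-\eta},\qquad |Y_2(t,x)|\les\frac kt\,m_{k,n}(t)\quad\text{if } x/t\in\Theta_{k,n}(1).
\end{align}
Let $\theta$ be a cutoff at scale $\delta_k$ for $\supp\zeta\cap\bigcup_{n\in\mathcal N_k}\Theta_{k,n}(1)$. We split $Y_2w$ using $\theta(x/t)$.

\subsubsection*{Light tori}
Let $\theta_n$ be a cutoff for $\supp\zeta\cap\Theta_{k,n}(1)$ at scale $\delta_k$. These cutoffs have bounded overlap, so the numbers $a_n:=\|\theta_n(x/2^k)w(2^k)\|^2$ satisfy $\sum_na_n\les1$.

By \eqref{c5} and \eqref{out1}, the function $\theta_n(x/t)w$ solves the equation with the real potential $Y_1+Y_2$, up to an error $O(t^{-1-\eta+4\s})$. Therefore
\begin{align*}
\|\theta_n(x/t)w(t)\|^2\les a_n+2^{-k/10},\qquad t\in I_k .
\end{align*}
A point of $\supp\zeta$ where $\theta\ne1$ lies in $\Theta_{k,n}(1)$ for some light $n$. From \eqref{Y2} and $m_{k,n}^2\les m_{k,n}$ we get
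\begin{align*}
\|(1-\theta(x/t))Y_2w\|^2\les\frac{k^2}{t^2}\sum_{n\text{ light}}m_{k,n}(t)\big(a_n+2^{-k/10}\big).
\end{align*}
The average of the sum over $I_k$ is $O(k^{-10}+2^{-k/10})$. By the Cauchy--Schwarz inequality,
\begin{align*}
\int_{I_k}\|(1-\theta(x/t))Y_2w\|\,dt\les k^{-4},
\end{align*}
which is summable in $k$.

\subsubsection*{Heavy tori}
Let $z:=\theta(x/t)Y_2w$. By \eqref{Y2}, \eqref{out1} and \eqref{c3}, we have $\|z\|\les k/t$ and
\begin{align*}
\|J(t)z\|\les\frac kt\,\|J(t)w\|+t\,\big\|\nabla\big(\theta(x/t)Y_2\big)\big\|_{L^\infty}\les k\,t^{-\eta}.
\end{align*}
Let $\widetilde\theta$ be a cutoff for $\supp\theta$ at scale $\delta_k$. Then $\widetilde\theta(x/t)z=z$ and $\supp\widetilde\theta\subset G_j$. So \eqref{c4} gives
\begin{align*}
\|\mathbf 1_{G_j^c}(v(D))z\|\le\big\|\big[\widetilde\theta(x/t)-\widetilde\theta(v(D))\big]z\big\|\les k\,t^{-1-\eta+4\s}.
\end{align*}
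This is integrable, and \eqref{strong} is proved.

\subsection{The limiting measure}
By \eqref{out1} and \eqref{c3}, $\|J(t)\widetilde w\|\les t^{1-\eta}$. By \eqref{c2} and \eqref{out2}, as in the proof of \eqref{c5}, it follows that
\begin{align*}
(i\partial_t-\Lambda-V)\big(\theta(x/t)\widetilde w\big)\in L^1_tL^2_x\qquad\text{for every }\theta\in C_c^\infty(\R^3).
\end{align*}
Hence $U(0,t)\theta(x/t)U(t,0)h$ converges in $L^2$. In particular $\nu_t[U(\cdot,0)h]$ has a weak limit $\nu$. It is supported in $\supp\chi$, so $\nu(\A)=0$. By \eqref{split}, $\nu_t[r_h]$ converges to the nonnegative measure $\nu-\nu^{\Rad h}$.

The complement of $\Sigma$ is the increasing union of the closed sets $\R^3\setminus G_j^*$. It therefore suffices to prove that
\begin{align}\label{goal}
\nu(S)\le\nu^{\Rad h}(S)
\end{align}
whenever $j$ is large and $S$ is a compact set disjoint from $G_j^*$.

For large $t$, let $\theta^t$ be a cutoff for $S$ at scale $t^{-\s}$. By \eqref{c5} and \eqref{out2}, the variation of $s\mapsto\|\theta^t(x/s)\widetilde w(s)\|$ on $[t,\infty)$ is at most
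\begin{align*}
\int_t^\infty\|(i\partial_s-\Lambda-V)\widetilde w\|\,ds+Ct^{4\s-\eta},
\end{align*}
which tends to $0$. Using also \eqref{c4}, we obtain
\begin{align}\label{nuS}
\nu(S)^{1/2}\le\|\theta^t(x/t)\widetilde w(t)\|+o(1)=\|\theta^t(v(D))w(t)\|+o(1).
\end{align}

Let $k_1$ be the integer part of $(2\s^2)^{-1}\log_2t$. For $j\le k\le k_1$ and $n\in\mathcal N_k$,
\begin{align*}
\dist\big(S,\Theta_{k,n}(3)\big)\ge\varrho_k-3\delta_k\ge\varrho_k/2\ge t^{-\s/2}/2 .
\end{align*}
For large $t$, the support of $\theta^t$ therefore meets $G_j$ only within $G_{k_1+1}$. The frequencies $\xi\in\supp\what w$ with $v(\xi)\in G_{k_1+1}$ form a set of measure at most
\begin{align*}
C\sum_{k>k_1}k^{10}\delta_k^2\les\delta_{k_1}\les t^{-50}.
\end{align*}
On the other hand, Sobolev's inequality applied to $e^{it\langle\xi\rangle}\what w$ gives $\|\what w(t)\|_{L^6}\les\|J(t)w\|\les t$. By H\"older's inequality these frequencies contribute $o(1)$ to \eqref{nuS}.

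On the remaining frequencies we apply \eqref{strong}, and find
\begin{align*}
\nu(S)^{1/2}\le\|\theta^t(v(D))\Rad h\|+o(1).
\end{align*}
As $t\to\infty$, $\theta^t\to\mathbf 1_S$ pointwise. This gives \eqref{goal} and completes the proof.

\appendix
\section{Auxiliary Estimates}

\subsection{Linear estimates}
\begin{lem}\label{lemlin}
Let $a$ be smooth and supported in $\{|\xi|\le R\}$, and let $k_s(z):=\int e^{i(z\cdot\xi-s\langle\xi\rangle)}a(\xi)\,d\xi$.
\begin{enumerate}
\item[(i)] If $|s|\ge1$ and $|\partial^\beta a|\le|s|^{|\beta|/2}$ for $|\beta|\le4$, then $|k_s(z)|\les_R|s|^{-3/2}$.
\item[(ii)] Let $0<\e<1$ and $|\partial^\beta a|\le\e^{-|\beta|}$ for $|\beta|\le5$. If $d:=\dist(z,s\,v(\supp a))>0$ and $d\ge\e|s|/20$, then $|k_s(z)|\les_R(\e d)^{-5}$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i) we may assume $s\ge1$. Let $\Phi(\xi):=z\cdot\xi/s-\langle\xi\rangle$, and let $\xi_0$ minimize $|\nabla\Phi|$ on $\{|\xi|\le R\}$. On this ball,
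\begin{align*}
|\xi-\xi_0|\les_R|v(\xi)-v(\xi_0)|\le2|\nabla\Phi(\xi)| .
\end{align*}
The operator $(1+s|\nabla\Phi|^2)^{-1}(1-i\nabla\Phi\cdot\nabla)$ leaves $e^{is\Phi}$ invariant. Each integration by parts with it gains a factor $(1+s^{1/2}|\nabla\Phi|)^{-1}$. After four of them,
\begin{align*}
|k_s(z)|\les\int(1+s^{1/2}|\xi-\xi_0|)^{-4}d\xi\les s^{-3/2}.
\end{align*}

In (ii), the gradient of the phase $z\cdot\xi-s\langle\xi\rangle$ has size at least $d$ on $\supp a$. Its higher derivatives are $O(|s|)=O(d/\e)$. Each of five integrations by parts therefore gains $(\e d)^{-1}$.
\end{proof}

\subsection{Commutator estimates}
\begin{lem}\label{lemcomm}
Let $Y$ be a bounded function, let $F\in C_c^\infty$, and let $t\ge1$. Then
\begin{align}
\label{c1}
&\big\|\big[Y(x)-Y(tv(D))\big]w\big\|\les[Y]_1\|J(t)w\|+t\,[Y]_2\|w\|,
\\ \label{c2}
&\big\|[\Lambda,Y]+i\nabla Y\cdot v(D)\big\|\les[Y]_2,
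\\ \label{c3}
&\|[v(D),Y]\|\les\|\nabla Y\|_{L^\infty},\qquad \|[F(D),Y]\|\les\big\||x|\what F\big\|_{L^1}\|\nabla Y\|_{L^\infty},
\end{align}
where $\what Y\in L^1$ in \eqref{c1} and \eqref{c2}. If $\theta$ is a cutoff at scale $\delta$, then
\begin{align}
\label{c4}
&\big\|\big[\theta(x/t)-\theta(v(D))\big]w\big\|\les\delta^{-4}t^{-1}\big(\|J(t)w\|+\|w\|\big),
\\ \label{c5}
&\big\|[i\partial_t-\Lambda,\theta(x/t)]w\big\|\les\delta^{-4}t^{-2}\big(\|J(t)w\|+\|w\|\big).
\end{align}
\end{lem}

\begin{proof}
For \eqref{c1} and \eqref{c2} it suffices, by Fourier inversion, to consider $Y=e^{ik\cdot x}$. We use the inequality
\begin{align*}
\big|\langle\xi\pm k\rangle-\langle\xi\rangle\mp k\cdot v(\xi)\big|\le|k|^2/2 .
\end{align*}
It gives \eqref{c2} at once, since $[\Lambda,e^{ik\cdot x}]=e^{ik\cdot x}(\langle D+k\rangle-\langle D\rangle)$.

For \eqref{c1}, let $f:=e^{it\Lambda}w$, so that $\|xf\|=\|J(t)w\|$. The Fourier transform of $e^{it\Lambda}e^{ik\cdot x}w$ is $e^{it(\langle\xi\rangle-\langle\xi-k\rangle)}\what f(\xi-k)$. In $L^2$ this differs from $e^{itk\cdot v(\xi)}\what f(\xi)$ by $O(|k|\|xf\|+t|k|^2\|f\|)$.

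For \eqref{c3}, the commutator of $Y$ with convolution by a kernel $K$ has a kernel bounded by $\|\nabla Y\|_{L^\infty}|x-x'||K(x-x')|$. The kernel of $v(D)$ is $O(|x|^{-3})$ and decays exponentially, so $|x|K\in L^1$ in this case.

Estimate \eqref{c4} is \eqref{c1} with $Y=\theta(\cdot/t)$. Finally, by \eqref{c2},
\begin{align*}
[i\partial_t-\Lambda,\theta(x/t)]=-it^{-2}(\nabla\theta)(x/t)\cdot J(t)+O\big(t^{-2}[\theta]_2\big),
\end{align*}
which gives \eqref{c5}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B} S. Breteaux, C. Dietze, J. Faupin, V. Grasselli and J. Lee. Propagation estimates for the many-body boson star equation. arXiv:2610.36388.

\bibitem{CO} Y. Cho and T. Ozawa. On the semirelativistic Hartree-type equation. {\em SIAM J. Math. Anal.} 38 (2006).

\bibitem{DG} J. Derezi\'nski and C. G\'erard. {\em Scattering theory of classical and quantum $N$-particle systems}. Springer, 1997.

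\bibitem{D} J. Dollard. Asymptotic convergence and the Coulomb interaction. {\em J. Math. Phys.} 5 (1964).

\bibitem{ES} A. Elgart and B. Schlein. Mean field dynamics of boson stars. {\em Comm. Pure Appl. Math.} 60 (2007).

\bibitem{E} V. Enss. Asymptotic completeness for quantum mechanical potential scattering. I. {\em Comm. Math. Phys.} 61 (1978).

\bibitem{FJL} J. Fr\"ohlich, B. L. G. Jonsson and E. Lenzmann. Boson stars as solitary waves. {\em Comm. Math. Phys.} 274 (2007).

\bibitem{FL} J. Fr\"ohlich and E. Lenzmann. Blowup for nonlinear wave equations describing boson stars. {\em Comm. Pure Appl. Math.} 60 (2007).

\bibitem{HN} N. Hayashi and P. Naumkin. Asymptotics for large time of solutions to the nonlinear Schr\"odinger and Hartree equations. {\em Amer. J. Math.} 120 (1998).

\bibitem{H} H. Hirata. Large time behavior of solution for Hartree equation with long range interaction. {\em Tokyo J. Math.} 18 (1995).

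\bibitem{IT} M. Ifrim and D. Tataru. Global bounds for the cubic nonlinear Schr\"odinger equation (NLS) in one space dimension. {\em Nonlinearity} 28 (2015).

\bibitem{KP} J. Kato and F. Pusateri. A new proof of long-range scattering for critical nonlinear Schr\"odinger equations. {\em Differential Integral Equations} 24 (2011).

\bibitem{L} E. Lenzmann. Well-posedness for semi-relativistic Hartree equations of critical type. {\em Math. Phys. Anal. Geom.} 10 (2007).

\bibitem{LY} E. H. Lieb and H.-T. Yau. The Chandrasekhar theory of stellar collapse as the limit of quantum mechanics. {\em Comm. Math. Phys.} 112 (1987).

\bibitem{LS} B. Liu and A. Soffer. The large time asymptotics of nonlinear multichannel Schr\"odinger equations. arXiv:2501.07732.

\bibitem{PX} B. Pausader and M. Xie. A physical-space approach to modified scattering for the 3D Hartree equation: full-space and Robin half-space. arXiv:2610.21002.

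\bibitem{P} F. Pusateri. Modified scattering for the boson star equation. {\em Comm. Math. Phys.} 332 (2014).

\bibitem{SW} A. Soffer and X. Wu. On the large time asymptotics of Schr\"odinger type equations with general data. Preprint, 2022.

\bibitem{T1} T. Tao. On the asymptotic behavior of large radial data for a focusing non-linear Schr\"odinger equation. {\em Dyn. Partial Differ. Equ.} 1 (2004).

\bibitem{T2} T. Tao. A (concentration-)compact attractor for high-dimensional non-linear Schr\"odinger equations. {\em Dyn. Partial Differ. Equ.} 4 (2007).

\bibitem{X} M. Xie. Modified scattering for the 3D Hartree equation with singular external potentials. arXiv:2610.32939.

\end{thebibliography}

\end{document}
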